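\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cory}{Corollary}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\mk}{\mathfrak{m}}
\newcommand{\nk}{\mathfrak{n}}
\newcommand{\pk}{\mathfrak{p}}
\newcommand{\lk}{\mathfrak{l}}
\newcommand{\sk}{\mathfrak{s}}
\newcommand{\lm}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\title{Harmonic Gauss Maps for Second Elliptic Integrable Systems}
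\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The solutions of the second elliptic integrable system of a 4-symmetric space $G/G_0$ are known to be the twistor lifts which are admissible and vertically harmonic. We show that these two conditions together amount to one harmonic map equation. We construct an equivariant immersion $\gamma$ of $G/G_0$ (or of a covering) into a symmetric space such that a map $J$ solves the system, for one of the two orientations of its domain, if and only if $\gamma\circ J$ is harmonic. For $G$ compact and simple the target is a complex Grassmannian. The same characterization holds for the $m$-th system of any $2m$-symmetric space. For $G$ semisimple we then decide, for all $m$ and $k$, whether the $m$-th system of a given $k$-symmetric space has a harmonic Gauss map.
\end{abstract}

\section*{Introduction}

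Terng \cite{Te} attached to each automorphism $\tau$ of order $k$ of a Lie algebra a sequence of elliptic integrable systems, the $m$-th of which has a Lax form with poles of order $m$. For $(m,k)=(1,2)$ the solutions are the harmonic maps into a symmetric space. The case $(m,k)=(2,4)$ governs the Hamiltonian stationary Lagrangian surfaces studied by H\'elein and Romon \cite{HR}. Here the 4-symmetric space $G/G_0$ is a subbundle of the twistor bundle $\Sigma(M)$ of a symmetric space $M=G/H$.

The starting point of Khemar's paper \cite{Kh} is the conjecture that this second system describes surfaces in $M$ for which some associated map is harmonic. Its main theorem \cite[Theorem 4]{Kh} answers with \emph{vertical} harmonicity: $J\colon L\to G/G_0$ is a solution exactly when it is an admissible lift of its projection $X\colon L\to M$ and is vertically harmonic. For a normal metric on $G/G_0$, a solution is harmonic only if $X$ is \cite[Theorem 5]{Kh}. Burstall and Khemar \cite{BK} extended the twistor interpretation to complex manifolds $L$, and related it in dimension four to holomorphic mean curvature (see also \cite{Ha}). Khemar's memoir \cite{Kh2} treats all of Terng's systems. It interprets the $m$-th system of a $2m$-symmetric space as horizontal holomorphicity plus vertical harmonicity, and describes higher systems by sigma models with a Wess--Zumino term.

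In this paper we prove the conjecture with ordinary harmonicity, in the manner of the Ruh--Vilms theorem \cite{RV}. If $M$ is irreducible and of compact type, the associated map is obtained from
$$
G/G_0\longrightarrow Gr(\g^\C),\qquad gG_0\longmapsto \Ad g\,(\g_0\oplus\g_{-1}),
$$
where $\g_a$ is the $i^a$-eigenspace of $\tau$. Every solution, with $X$ minimal or not, becomes a harmonic map into this Grassmannian. The converse holds without assuming admissibility: \emph{if an arbitrary map $J$ has a harmonic Gauss map, then it solves the system for one of the two orientations of $L$}. This ambiguity cannot be avoided, since harmonicity does not depend on the orientation. We prove the equivalence for every Lie group and for the $m$-th system of every $2m$-symmetric space (Theorem~\ref{main}). When $G$ is not compact, the target is a pseudo-Riemannian symmetric space. There is also a version for domains of any dimension (Theorem~\ref{four}).

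We then find the exact range in which solutions can be made harmonic (Theorem~\ref{class}). Let $\g$ be semisimple. Some immersion of $G/G_0$, even a local one into an arbitrary affine manifold, takes all solutions of the $m$-th system to harmonic maps if and only if
$$
m<k\quad\text{and}\quad[\pk,\pk]\subset\g_0,\qquad\text{where }\ \pk=\bigoplus_{k-m\le a\le m}\g_a .
$$
When $2m\ge k$, every such system is one of those of Theorem~\ref{main}, written with another grading.

The closest precedents concern primitive maps, that is, $m=1$. Their homogeneous projections are harmonic \cite{Bl}, and the device of summing consecutive vertices of a diagram to obtain a harmonic subbundle comes from \cite{BW}. See \cite{APW} for the relation of primitive maps to unitons, and \cite{DKM} for Ruh--Vilms theorems for minimal surfaces in $\C P^2$.

Section~\ref{sphere} treats the example $M=S^{2n}$ by a direct computation. The main theorem is proved in Section~\ref{heart} and the classification in Section~\ref{range}. Section~\ref{examples} gives applications and examples. In particular, over a complex Grassmannian the surfaces $X$ turn out to be unitons in the sense of Uhlenbeck. An algebraic lemma is proved in the Appendix. All maps are smooth.

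\section{Twistor lifts in $S^{2n}$}\label{sphere}

\subsection{Harmonic maps into spaces of involutions}

For a finite-dimensional complex vector space $E$, put $\mathcal S(E)=\{P\in\End E\mid P^2=\Id\}$. With the metric $\mathrm{Re}\tr(AB)$, each component of $\mathcal S(E)$ is a pseudo-Riemannian symmetric space. The tangent space at $P$ is the anticommutant of $P$, and the normal space is its commutant. So a map $P$ from a Riemannian manifold into $\mathcal S(E)$ is harmonic if and only if
\begin{equation}\label{harm}
[\Delta P,P]=0 .
\end{equation}
If $E$ is Hermitian, we identify a subspace $W$ with $\pi_W-\pi_W^\perp$. This embeds the Grassmannians of $E$ totally geodesically in $\mathcal S(E)$, and (\ref{harm}) is their usual harmonic map equation.

In a conformal coordinate $z=x+iy$ on a surface, (\ref{harm}) reads $\Delta P=-P(P_x^2+P_y^2)$. Smooth solutions of analytic elliptic systems are analytic \cite{Mo}. Hence harmonic maps from Riemann surfaces into $\mathcal S(E)$ are real analytic.

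\subsection{The Gauss map of a twistor lift}

Let $\Sigma(M)$ be the bundle of orthogonal complex structures of a Riemannian manifold $M$, and let $J\colon L\to\Sigma(M)$ have projection $X$. As in \cite{Kh,BK}, $J$ is \emph{vertically harmonic} if $[\tr\nabla^2J,J]=0$. If $(L,j)$ is a Riemann surface, $J$ is \emph{admissible} if $dX\circ j=J\,dX$. We allow $dX$ to vanish.

For $M=S^{2n}$, the $i$-eigenspace $V$ of $J$ is an isotropic $n$-plane of $\C^{2n+1}$.

\begin{thm}\label{thmsphere}
Let $L$ be a connected Riemann surface and $J\colon L\to\Sigma(S^{2n})$ any map. Then $V\colon L\to Gr_n(\C^{2n+1})$ is harmonic if and only if $J$ is vertically harmonic and one of $J$, $-J$ is admissible.
\end{thm}
\pf Extend $J$ by $JX=0$ and put $\Pi=XX^t$, $\Pi^\perp=\Id-\Pi$. The involution of $V$ is $P=-(\Pi+iJ)$, so
$$
K:=[\Delta P,P]=[\Delta\Pi,\Pi]-[\Delta J,J]+i[\Delta\Pi,J]+i[\Delta J,\Pi].
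$$
The matrix $K$ is skew-Hermitian and $X^tKX=0$. Thus $K=0$ if and only if $\Pi^\perp K\Pi^\perp=0$ and $\Pi^\perp KX=0$. Set
$$
S=X_xX_x^t+X_yX_y^t,\qquad Y=\Pi^\perp\big((JX_x)_x+(JX_y)_y\big).
$$
Differentiating $\Pi=XX^t$ and $JX=0$ gives
$$
\Pi^\perp(\Delta\Pi)\Pi^\perp=2S,\quad
\Pi^\perp(\Delta J)\Pi^\perp=\tr\nabla^2J-SJ-JS,\quad
\Pi^\perp(\Delta J)X=J\Delta X-2Y .
$$
Since $SJ+JS$ commutes with $J$, we obtain
$$
\Pi^\perp K\Pi^\perp=-[\tr\nabla^2J,J]+2i[S,J],\qquad \Pi^\perp KX=-2(J+i)Y .
$$
So $V$ is harmonic if and only if $J$ is vertically harmonic, $[S,J]=0$ and $Y=0$.

The condition $[S,J]=0$ says that $JX_x=\pm X_y$ at each point. If $V$ is harmonic, then $J$ and $X$ are analytic, so one sign is valid on all of $L$. Conversely, if one sign is valid on $L$, then $Y=\pm\Pi^\perp(X_{yx}-X_{xy})=0$.\fin

\section{Elliptic integrable systems as harmonic map equations}\label{heart}

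\subsection{$k$-symmetric spaces and their Gauss maps}

Let $G$ be a connected real Lie group and $\tau$ an automorphism of its Lie algebra $\g$ with $\tau^k=\Id$, $k\ge2$. Let $G_0$ be a closed subgroup with Lie algebra $\g^\tau$ such that $\Ad G_0$ commutes with $\tau$. We call $G/G_0$ a \emph{locally $k$-symmetric space}. Let $\g_a\subset\g^\C$ be the $e^{2\pi ia/k}$-eigenspace of $\tau$, so that $\overline{\g_a}=\g_{-a}$ and $[\g_a,\g_b]\subset\g_{a+b}$.

Given $f\colon L\to G/G_0$, we choose a local lift $F$ to $G$ and write $\alpha=F^{-1}dF=\sum_{a\in\Z_k}\alpha_a$. On a Riemann surface we put $\alpha'=\alpha(\partial_z)$ and $\alpha''=\alpha(\partial_{\bar z})$.

\begin{defn}[\cite{Te}]
A map $f$ from a Riemann surface to $G/G_0$ solves the \emph{$m$-th elliptic system} if locally there are functions $u_j$ with values in $\g_{-j}$ such that
\begin{equation}\label{lax}
\alpha^\lm=\sum_{j=0}^m\big(\lm^{-j}u_j\,dz+\lm^j\bar u_j\,d\bar z\big)
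\end{equation}
equals $F^{-1}dF$ at $\lm=1$ and satisfies $d\alpha^\lm+\frac12[\alpha^\lm\wedge\alpha^\lm]=0$ for all $\lm\in\C^*$.
\end{defn}
This does not depend on the lift. The curvature of (\ref{lax}) is $\sum_{|c|\le m}\lm^cR_c\,dz\wedge d\bar z$, where $R_c\in\g_c$ and
\begin{equation}\label{Rc}
R_c=\partial_z\bar u_c+\sum_{a=c}^m[u_{a-c},\bar u_a],\qquad R_{-c}=-\overline{R_c}\qquad(1\le c\le m).
\end{equation}

\begin{defn}
A \emph{graded module} is a finite-dimensional complex $G$-module $E=\bigoplus_{j\in\Z_k}E_j$ with $G_0E_j=E_j$ and $\g_aE_j\subset E_{j+a}$. It is \emph{faithful} if $\g^\C\to\End E$ is injective. It is \emph{separating} if the map $x\otimes y\mapsto xy\in\End E$ is injective on the space $S^2\g^\C$ of symmetric tensors.
\end{defn}
A separating module is faithful, as one sees by considering $x\otimes x$. The next lemma is proved in the Appendix.

\begin{lemma}\label{modules}
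\emph{(a)} If $\g^\C$ is simple, the adjoint module $\g^\C$ is separating.\\
\emph{(b)} If $\g$ is semisimple, $\g^\C\oplus(\g^\C\otimes\g^\C)$ is separating.\\
\emph{(c)} For any $\g$, a separating module exists if $G$ is simply connected and $G_0$ is connected.
\end{lemma}
The hypothesis of (c) can always be arranged by passing to the universal covering of $G/G_0$. This does not affect the local equations.

\begin{defn}
Let $E$ be a graded module. For $s\in\Z_k$, let $P_s$ be $\Id$ on the $\lfloor k/2\rfloor$ consecutive summands $E_s,E_{s-1},\dots$ and $-\Id$ on the others. The \emph{Gauss map} of $E$ is
$$
\gamma=(\gamma_s)_{s\in\Z_k}\colon G/G_0\to\mathcal S(E)^k,\qquad \gamma_s(gG_0)=gP_sg^{-1}.
$$
\end{defn}
The map $\gamma$ is equivariant. An element of $\g$ commuting with all the $P_s$ preserves each $E_j$, so $\gamma$ is an immersion when $E$ is faithful. If $G$ is compact and semisimple, the Killing form gives the modules in (a) and (b) an invariant Hermitian product for which the grading is orthogonal. Then $\gamma$ takes values in a product of complex Grassmannians.

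\subsection{The harmonic map equation for the Gauss map}

In this subsection $k=2m$. We write $\bar L$ for $L$ with the opposite complex structure.

\begin{thm}\label{main}
Let $G/G_0$ be a locally $2m$-symmetric space and $\gamma$ the Gauss map of a separating module. Let $L$ be a connected Riemann surface and $f\colon L\to G/G_0$ any map. Then $\gamma\circ f$ is harmonic if and only if $f$ solves the $m$-th elliptic system on $L$ or on $\bar L$.
\end{thm}

We first work on a Riemannian manifold $L$ of any dimension, with a local orthonormal frame $(e_l)$. Put
$$
\nk_\pm=\bigoplus_{0<a<m}\g_{\pm a},\qquad \alpha_\pm=\sum_{0<a<m}\alpha_{\pm a},\qquad
Q=\sum_l\alpha_+(e_l)\otimes\alpha_+(e_l)\in S^2\nk_+ ,
$$
$$
T_c=\dv\alpha_c+\sum_{a=c}^m\sum_l[\alpha_{c-a}(e_l),\alpha_a(e_l)]\in\g_c\qquad(1\le c\le m).
$$

\begin{lemma}\label{key}
If $E$ is separating, then $\gamma\circ f$ is harmonic if and only if $Q=0$ and $T_1=\dots=T_m=0$.
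\end{lemma}
\pf Write $\alpha_b\cdot\alpha_a=\sum_l\alpha_b(e_l)\alpha_a(e_l)\in\End E$. Let $P=P_s$ and let $p_j=\pm1$ be its sign on $E_j$. We have
$$
F^{-1}\Delta(FPF^{-1})F=[\dv\alpha,P]+\sum_l\big(\alpha(e_l)^2P-2\alpha(e_l)P\alpha(e_l)+P\alpha(e_l)^2\big).
$$
By (\ref{harm}), $\gamma_s\circ f$ is harmonic if and only if the block $E_j\to E_{j+c}$ of this operator vanishes whenever $p_{j+c}=-p_j$. Such a block is the restriction to $E_j$ of
\begin{equation}\label{block}
2p_j\Big(\dv\alpha_c-\sum_{a\in\Z_k}p_jp_{j+a}\;\alpha_{c-a}\cdot\alpha_a\Big).
\end{equation}
Fix $j$ and let $s$ vary. The function $a\mapsto p_jp_{j+a}$ on $\Z_k$ then runs through $\eps_1,\dots,\eps_m$, where
$$
\eps_t(a)=1\ \text{ for }t-m\le a<t,\qquad \eps_t(a)=-1\ \text{ for }t\le a<t+m .
$$
This list does not depend on $j$. Hence $\gamma\circ f$ is harmonic if and only if the operators
$$
H_{c,t}=\dv\alpha_c-\sum_{a\in\Z_k}\eps_t(a)\,\alpha_{c-a}\cdot\alpha_a\qquad(1\le t\le m,\ \ t\le c<t+m)
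$$
vanish on all of $E$.

\emph{These equations imply $Q=0$.} Let $0<a,b<m$. Both $H_{a+b,a}$ and $H_{a+b,a+1}$ belong to the list. The functions $\eps_a$ and $\eps_{a+1}$ differ only at $a$ and $a-m$, so
$$
H_{a+b,a}-H_{a+b,a+1}=2(\alpha_b\cdot\alpha_a-\alpha_{b-m}\cdot\alpha_{a-m}).
$$
Summing over $a$ and $b$ gives $\alpha_+\cdot\alpha_+=\alpha_-\cdot\alpha_-$. As $E$ is separating, $Q=\bar Q$. But $Q\in S^2\nk_+$, $\bar Q\in S^2\nk_-$ and $\nk_+\cap\nk_-=0$. Therefore $Q=0$.

\emph{The equations when $Q=0$.} Taking the components of $Q$ and $\bar Q$, we get $\alpha_b\cdot\alpha_a=0$ whenever $a$ and $b$ both lie in $(0,m)$, or both lie in $(-m,0)$, modulo $k$. Suppose $t\le c\le m$, and sum over the representatives $c-m\le a<c+m$. The terms with $0<a<c$ or $m<a<c+m$ vanish. Moreover $\eps_t=-1$ on $[c,m]$ and $\eps_t=1$ on $[c-m,0]$, and $a\mapsto c-a$ exchanges these two intervals. So
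$$
H_{c,t}=\dv\alpha_c+\sum_{a=c}^m(\alpha_{c-a}\cdot\alpha_a-\alpha_a\cdot\alpha_{c-a})=T_c .
$$
Suppose $m<c<t+m$. We have $\eps_t(-a)=\eps_{m+1-t}(a)$ and $m+1-t\le k-c<m$. The same computation with the signs of all indices reversed gives $H_{c,t}=\overline{T_{k-c}}$. Every $T_c$ occurs (take $t=1$) and $E$ is faithful, so the lemma follows.\fin

\noindent\textbf{Proof of Theorem~\ref{main}.} For the local metric $|dz|^2$,
$$
Q=2(\alpha_+'\otimes\alpha_+''+\alpha_+''\otimes\alpha_+').
$$
So $Q$ vanishes at a point if and only if $\alpha'_+$ or $\alpha''_+$ does.

Suppose first that $\alpha_+'\equiv0$. This means that $\alpha'=u_0+\dots+u_m$ with $u_j\in\g_{-j}$, and we define $\alpha^\lm$ by (\ref{lax}). It is flat at $\lm=1$. Projecting this equation on the eigenspaces of $\tau$ gives
$$
R_c=0\ \text{ for }|c|<m,\qquad R_m=\overline{R_m}.
$$
On the other hand, $\alpha_+'=\alpha_-''=0$ and (\ref{Rc}) give
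\begin{equation}\label{TR}
T_c=2R_c=0\ \text{ for }0<c<m,\qquad T_m=2(R_m+\overline{R_m})=4R_m .
\end{equation}
By Lemma~\ref{key}, $\gamma\circ f$ is harmonic if and only if $R_m=0$, that is, if and only if $f$ solves the system on $L$. If $\alpha_+''\equiv0$, the same holds with $\bar L$ in place of $L$.

It remains to see that each side of the equivalence forces $\alpha'_+\equiv0$ or $\alpha''_+\equiv0$. For solutions this is part of the definition. If $\gamma\circ f$ is harmonic, it is analytic, and so is $f$ because $\gamma$ is an analytic immersion. The forms $\alpha_+'dz$ and $\alpha_+''d\bar z$ then define analytic sections of vector bundles over $L$. Since $Q=0$, their zero sets cover $L$. One of these sets has an interior point, and therefore equals $L$.\fin

\begin{rmk}\label{one}\em
If $\alpha'_+=0$ is known in advance, it suffices to take $E$ faithful and to use a single $s$. Indeed, by (\ref{TR}) the only blocks (\ref{block}) that can be nonzero are those of $T_m$. All of these occur, because $p_{j+m}=-p_j$ for every $j$. So $f$ is a solution if and only if $\gamma_s\circ f$ is harmonic.
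\end{rmk}

\subsection{4-symmetric spaces}

Now let $k=4$ and let $G/G_0\subset\Sigma(M)$ be a locally 4-symmetric bundle over a Riemannian symmetric space $M=G/H$, as in \cite[Section 2]{Kh}. Thus $\mathfrak h^\C=\g_0\oplus\g_2$ acts faithfully on $\mk^\C=\g_1\oplus\g_{-1}$, and $G/G_0$ is the orbit of $J_0=-\tau_{|\mk}$. Let $\gamma$ be the Gauss map of a separating module, defined if necessary on the universal covering of $G/G_0$.

\begin{thm}\label{four}
Let $L$ be a Riemannian manifold and $J\colon L\to G/G_0$ any map, with projection $X\colon L\to M$.
\begin{description}
\item[(a)] $\gamma\circ J$ is harmonic if and only if
$$
[\,dX\circ dX^t,J\,]=0,\qquad \dv(J\,dX)=0,\qquad [\tr\nabla^2J,J]=0 .
$$
\item[(b)] Let $(L,j)$ be almost Hermitian with $\dv j=0$, for instance K\"ahler, and let $dX\circ j=J\,dX$. Then $\gamma\circ J$ is harmonic if and only if $J$ is vertically harmonic.
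\item[(c)] Let $L$ be a connected Riemann surface. Then $\gamma\circ J$ is harmonic if and only if $J$ is vertically harmonic and one of $J$, $-J$ is admissible.
\item[(d)] If $M$ is irreducible, these statements hold with $\gamma$ replaced by the single map $\gamma_0$ of the adjoint module. In the compact case this is
$$
\gamma_0\colon G/G_0\to Gr(\g^\C),\qquad gG_0\mapsto\Ad g\,(\g_0\oplus\g_{-1}).
$$
\end{description}
\end{thm}
\pf (a) A lift $F$ identifies $X^*TM$ with $L\times\mk$. Then $dX$ becomes $\alpha_1+\alpha_{-1}$, the connection $\nabla$ becomes $d+\ad(\alpha_0+\alpha_2)$, and $J$ becomes $J_0$, which is $\mp i$ on $\g_{\pm1}$.

The first condition says that the real tensor $\sum_l dX(e_l)\otimes dX(e_l)$ has no component in $S^2\g_1$, that is, $Q=0$. The $\g_1$-component of the real vector $\dv(J\,dX)$ is $-iT_1$. Finally $\nabla J=2(\ad\alpha_2)J_0$, so the part of $\tr\nabla^2J$ which anticommutes with $J$ is $2(\ad T_2)J_0$. Now apply Lemma~\ref{key}.

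(b) The first condition of (a) holds because $j$ is orthogonal. The second holds because $\dv(dX\circ j)=\sum_l\nabla dX(e_l,je_l)+dX(\dv j)$ and $\nabla dX$ is symmetric.

(c) Admissibility of $J$ means $\alpha_1'=0$, and that of $-J$ means $\alpha_1''=0$. If $\gamma\circ J$ is harmonic, one of them holds by Theorem~\ref{main}. The rest is (b), applied to $\pm j$.

(d) The algebra $\g^\C$ is simple. Otherwise it would have two simple ideals exchanged by the involution $\tau^2$, which is impossible for a square (compare \cite[Section 4.1]{Kh}). So the adjoint module is separating. For this module $\gamma_1=\overline{\gamma_0}$ and $\gamma_{s+2}=-\gamma_s$. Hence the four maps $\gamma_s\circ J$ are harmonic as soon as one of them is.\fin

Theorem~\ref{main} and Theorem~\ref{four} together contain \cite[Theorem 4]{Kh}.

\section{The systems which have a harmonic Gauss map}\label{range}

In this section $m\ge1$ and $k\ge2$ are arbitrary. Following \cite{Kh2}, the $m$-th system is called \emph{determined} if $k/2\le m<k$. For $m<k$ we put
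$$
\pk=\bigoplus_{k-m\le a\le m}\g_a ,
$$
so that $\pk=0$ if $2m<k$, and $\pk=\g_m$ if $2m=k$.

\begin{thm}\label{class}
Let $G/G_0$ be a locally $k$-symmetric space with $\g$ semisimple and $\tau\ne\Id$. The following are equivalent.
\begin{description}
\item[(i)] There is an immersion of a nonempty open set $U\subset G/G_0$ into a manifold with an affine connection which takes every $U$-valued solution of the $m$-th system to a harmonic map.
\item[(ii)] $m<k$ and $[\pk,\pk]\subset\g_0$.
\item[(iii)] There is an equivariant immersion $\gamma$ of $G/G_0$ into a symmetric space, which is a product of complex Grassmannians if $G$ is compact, taking every solution of the $m$-th system to a harmonic map.
\end{description}
If these conditions hold and the system is determined, $\gamma$ can be chosen with the following further property. Every map $f$ from a connected Riemann surface $L$ such that $\gamma\circ f$ is harmonic solves the system on $L$ or on $\bar L$.
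\end{thm}

\subsection{Second derivatives along solutions}

We let $\g^\C$ act on functions on $G$ by left-invariant vector fields. Let $h$ be a function on $G/G_0$, viewed on $G$, so that $xh=0$ for $x\in\g_0$. Along a solution, $\partial_z(h\circ F)=\sum_{l\ge1}(u_lh)(F)$. By (\ref{Rc}),
$$
\sum_{l\ge1}\partial_{\bar z}u_l=-\sum_{0\le i<l\le m}[\bar u_i,u_l].
$$
Differentiating once more, we find
\begin{equation}\label{second}
\partial_{\bar z}\partial_z(h\circ F)=\sum_{1\le l\le i\le m}(\bar u_iu_lh)(F)+\sum_{1\le i<l\le m}(u_l\bar u_ih)(F).
\end{equation}
On the right the $u_j$ are frozen at the point under consideration.

We also need enough solutions. They come from the local form of the method of \cite{DPW}.

\begin{lemma}\label{exist}
Given $g\in G$ and $x_j\in\g_{-j}$ for $1\le j\le m$, there is a solution near $0\in\C$ with $F(0)=g$ and $u_j(0)=x_j$.
\end{lemma}
\pf Regard $\g$ as a matrix algebra through $\ad$. Let $\Lambda$ be the Banach Lie algebra of series $\sum_{j\in\Z}\lm^j\xi_j$ with $\xi_j\in\g_j$ and $\sum|\xi_j|<\infty$. It is the direct sum of the closed real subspaces
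$$
\Lambda_\R=\{\xi_{-j}=\bar\xi_j\},\qquad \Lambda_+=\{\xi_j=0\text{ for }j<0,\ \bar\xi_0=-\xi_0\}.
$$
Put $\xi=\sum_{j=1}^m\lm^{-j}x_j$. By the inverse function theorem, for small $z$ we can write $e^{z\xi}=\Phi B$, with $\Phi\in\exp\Lambda_\R$ and $B\in\exp\Lambda_+$ smooth in $z$ and equal to $\Id$ at $0$. Then
$$
\Phi^{-1}d\Phi=B\xi B^{-1}dz-dB\,B^{-1}.
$$
The $dz$-part has no power of $\lm$ below $\lm^{-m}$, and the $d\bar z$-part has no negative power. Since this flat form takes values in $\Lambda_\R$, it has the shape (\ref{lax}). As $B(0)=\Id$, we have $u_j(0)=x_j$ for $j\ge1$. Now integrate it at $\lm=1$ with initial value $g$.\fin

\subsection{Change of grading}

Conjugation by $\lm^{\ad\eta}$ is the standard way to change the grading of a loop algebra. The point of the next lemma is the choice of $\eta$.

\begin{lemma}\label{regrade}
Let $\g$ be semisimple, $k/2\le m<k$ and $[\pk,\pk]\subset\g_0$. Then $G/G_0$ is also locally $2\hat m$-symmetric, for some integer $\hat m$ and some automorphism $\hat\tau$, in such a way that the $m$-th system of $\tau$ and the $\hat m$-th system of $\hat\tau$ have the same solutions.
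\end{lemma}
\pf Put $r=k/2$ and use the indices $0\le a<k$. By hypothesis $\lk=\g_0\oplus\pk$ is a subalgebra. Its orthogonal complement for the Killing form is the $\lk$-module
$$
\lk^\perp=\nk_+\oplus\nk_-,\qquad \nk_+=\bigoplus_{0<a<k-m}\g_a,\quad \nk_-=\bigoplus_{m<a<k}\g_a .
$$
Define $D\in\End\g^\C$ by
$$
D_{|\g_a}=a\ \text{ if }a<k-m,\qquad D_{|\g_a}=a-r\ \text{ if }a\ge k-m .
$$
The eigenvalues of $D$ on $\lk^\perp$ lie in the open interval $(0,r)$. We claim that
\begin{equation}\label{der}
D[x,y]=[Dx,y]+[x,Dy]\qquad(x\in\lk,\ y\in\g^\C).
\end{equation}
This is clear if $x$ or $y$ is in $\g_0$. Let $x\in\g_a\subset\pk$ and $y\in\g_b$.
\begin{itemize}
\item If $y\in\pk$, then either $[x,y]=0$ or $(a-r)+(b-r)=0$. Both sides vanish.
\item If $y\in\nk_+$, then $k-m<a+b<k$. Both sides equal $(a+b-r)[x,y]$.
\item If $y\in\nk_-$, then $0<a+b-k<m$ and $[x,y]\in\lk^\perp$, so $[x,y]\in\nk_+$. Both sides equal $(a+b-k)[x,y]$.
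\end{itemize}

Having finite order, $\tau$ preserves a compact real form of $\g^\C$. The conjugation of that form exchanges $\g_a$ and $\g_{-a}$, so it preserves $\lk$. Hence $\lk=\mathfrak z\oplus\sk$, where $\sk=[\lk,\lk]$ is semisimple and the centre $\mathfrak z$ consists of semisimple elements of $\g^\C$. The derivation $D_{|\lk}$ preserves both summands. If $x\in\mathfrak z$ and $Dx=tx$ with $t\neq0$, then $\ad x$ is nilpotent by (\ref{der}), so $x=0$. Thus $D\mathfrak z=0$, and there is a unique $\eta\in\sk$ with $D=\ad\eta$ on $\lk$.

By uniqueness, $\eta$ is fixed by $\tau$ and by $\Ad G_0$. Also $\bar\eta=-\eta$, because $D_{|\lk}$ anticommutes with the conjugation of $\g$. The element $\eta$ is diagonalizable with rational eigenvalues on $\sk$, hence on every finite-dimensional $\sk$-module.

The operator $D-\ad\eta$ commutes with $D$ and, by (\ref{der}), with $\ad\lk$. Each of its eigenspaces in $\lk^\perp$ is therefore a $D$-stable $\sk$-module, on which $\ad\eta$ has trace zero. The corresponding eigenvalue is then a mean of eigenvalues of $D_{|\lk^\perp}$, so it lies in $(0,r)$.

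Define $\delta=a-\ad\eta$ on $\g_a$, for $0\le a<k$. We have shown that
$$
\delta=0\text{ on }\g_0,\qquad 0<\delta<r\text{ on }\nk_+,\qquad \delta=r\text{ on }\pk,\qquad r<\delta<k\text{ on }\nk_- .
$$
Choose a positive integer $N$ such that $\hat m=Nr$ and the eigenvalues of $N\ad\eta$ are integers. Put
$$
\hat\tau=\tau\circ\exp(-2\pi i\ad\eta/k)=\exp(2\pi i\delta/k).
$$
This is an automorphism of $\g$, since $i\eta\in\g$. It commutes with $\Ad G_0$, it satisfies $\hat\tau^{2\hat m}=\Id$, and its eigenspaces are $\hat\g_j=\ker(N\delta-j)$ for $0\le j<2\hat m$. In particular
$$
\hat\g_0=\g_0,\qquad \bigoplus_{j=0}^{\hat m}\hat\g_j=\g_0\oplus\nk_+\oplus\pk=\bigoplus_{a=0}^m\g_a .
$$
So the two systems require $\alpha''$ to lie in the same subspace. When it does, their forms (\ref{lax}) are related by
$$
\hat\alpha^{\lm}=\lm^{-N\ad\eta}\big(\alpha^{\lm^N}\big).
$$
Since $\lm^{-N\ad\eta}$ is an automorphism of $\g^\C$, one family is flat if and only if the other is.\fin

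\subsection{Proof of Theorem~\ref{class}}

The implication (iii)$\Rightarrow$(i) is trivial.

\medskip\noindent(i)$\Rightarrow$(ii). Torsion does not enter the harmonic map equation, so we may take the connection torsion-free. Fix $gG_0\in U$, and let $h$ be the immersion read in normal coordinates centred at the image of this point. The left side of (\ref{second}) vanishes at $0$ for every solution with $F(0)=g$. By Lemma~\ref{exist} and polarization, for $x\in\g_{-l}$, $y\in\g_i$ and $1\le i,l\le m$,
\begin{equation}\label{polar}
(yxh)(g)=0\ \text{ if }i\ge l,\qquad (xyh)(g)=0\ \text{ if }i<l .
\end{equation}
Since $h$ comes from an immersion of $U$, the equation $(wh)(g)=0$ forces $w\in\g_0$.

Suppose $m\ge k$. Take $l=k$ and $0<i<k$. Then $xh=0$ and $(xyh)(g)=0$, so $[x,y]\in\g_0\cap\g_i=0$. Hence $\g_0$ is an ideal. Its orthogonal complement is a nonzero semisimple ideal on which $\tau$ fixes no nonzero vector. But a finite order automorphism of a nonzero semisimple Lie algebra always fixes a nonzero vector \cite{BM}. So $m<k$.

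Now let $x\in\g_a$ and $y\in\g_b$, with $k-m\le a,b\le m$ and $a+b\ne k$. Apply (\ref{polar}) with $(i,l)=(b,k-a)$. Apply it again with $x,y$ exchanged and $(i,l)=(a,k-b)$. In both cases $i-l=a+b-k$, so we obtain both $(xyh)(g)=0$ and $(yxh)(g)=0$. Hence $[x,y]\in\g_0\cap\g_{a+b}=0$, which proves (ii).

\medskip\noindent(ii)$\Rightarrow$(iii). If $2m\ge k$, apply Lemma~\ref{regrade}, and then Theorem~\ref{main} to $\hat\tau$ and the module of Lemma~\ref{modules}(b). This also proves the last assertion of the theorem.

If $2m<k$, take the Gauss map of that module graded by $\tau$. Let $P=P_s$, with signs $p_j$, and apply (\ref{second}) to $h(g)=gPg^{-1}$. Here $(yxh)(g)=g[y,[x,P]]g^{-1}$. For $x\in\g_{-l}$ and $y\in\g_i$ with $1\le l\le i\le m$, the operator $[y,[x,P]]$ maps $E_j$ to $E_{j+i-l}$ by
$$
(p_j-p_{j-l})\,yx-(p_{j+i}-p_{j+i-l})\,xy .
$$
Any $m+1$ consecutive terms of the sequence $(p_j)$ contain at most one change of sign. So if $p_j\neq p_{j+i-l}$, both coefficients vanish. Thus $[y,[x,P]]$ commutes with $P$. The second sum in (\ref{second}) is treated in the same way, with the signs of the degrees reversed. Hence $\gamma_s\circ f$ satisfies (\ref{harm}).\fin

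\begin{rmk}\em
Condition (ii) fails for the third system of a semisimple 4-symmetric bundle with $\g_2\neq0$, since $[\g_2,\mk]\ne0$. It also fails for the second system of the 3-symmetric space $G_2/SU(3)$. It can hold with $2m>k$: take $m=3$, $k=5$ and $\tau=\Ad\mathrm{diag}(1,\omega,\omega^2)$ on $\mathfrak{su}(3)$, with $\omega=e^{2\pi i/5}$. For $2m<k$ the system is of first order, and we do not claim that harmonicity characterizes its solutions.
\end{rmk}

\section{Applications and examples}\label{examples}

\subsection{The compact type}

Theorems on harmonic maps into Grassmannians now apply to the second elliptic system.

\begin{cory}
Let $M$ be irreducible of compact type, with all norms given by minus the Killing form. Let $J\colon L\to G/G_0\subset\Sigma(M)$ solve the second elliptic system.
\begin{description}
\item[(a)] $J$ is harmonic for the invariant metric $|x_\mk|^2+2|x_2|^2$ on $G/G_0$.
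\item[(b)] If $L$ is a punctured disc and $J$ has finite energy, then $J$ extends to a solution on the disc.
\item[(c)] If $L=S^2$, then $\gamma_0\circ J$ is a rational function of $z$ and $\bar z$, and
$$
\mathrm{Area}(X)+\int_{S^2}|\alpha_2|^2\in4\pi\Z .
$$
\end{description}
\end{cory}
\pf Give $\End\g^\C$ the norm $\|A\|^2=\tr AA^*$. Two degrees of odd difference are separated by exactly one of $P_0$, $P_1$. Two degrees of difference $2$ are separated by both. Since $P_1=\overline{P_0}$, it follows that
$$
\|[\ad x,P_0]\|^2=2|x_\mk|^2+4|x_2|^2\qquad(x\in\g).
$$
This is the metric induced by $\gamma_0$. The tension of $J$ for it is the tangential part of the tension of $\gamma_0\circ J$, which gives (a).

A finite energy harmonic map from a punctured disc to a compact manifold extends smoothly \cite{SU}. As $\gamma_0$ is a covering of a compact submanifold, the extension of $\gamma_0\circ J$ lifts to an extension of $J$. This gives (b).

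A harmonic map $\varphi\colon S^2\to U(n)$ is rational in $z,\bar z$, by the explicit formulae of \cite{FSW}. Its energy $\frac12\int\|d\varphi\|^2$ lies in $8\pi\Z$ \cite{Va}. For $\varphi=\gamma_0\circ J$ this energy is $2\,\mathrm{Area}(X)+2\int|\alpha_2|^2$, because $X$ is weakly conformal.\fin

\subsection{The complex projective plane}

The positive complex structures which anticommute with that of $\C P^2$ form a 4-symmetric circle bundle $Z$, with $\dim\g_0=3$ and $\dim\g_{-1}=2$. A conformal immersion is Lagrangian exactly when its positive twistor lift $J$ lies in $Z$. It is then Hamiltonian stationary exactly when $J$ is vertically harmonic \cite{BK}. Theorem~\ref{four} therefore gives the following.

\begin{cory}
A conformal Lagrangian immersion in $\C P^2$ is Hamiltonian stationary if and only if its Gauss map $\gamma_0\circ J\colon L\to Gr_5(\C^8)$ is harmonic. Moreover, let $J\colon L\to Z$ be any map such that $\gamma_0\circ J$ is harmonic. Then its projection is conformal, Lagrangian and Hamiltonian stationary wherever its differential is nonzero.
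\end{cory}

\subsection{Complex Grassmannians}

Let $\C^n=E_0\oplus E_1\oplus E_2\oplus E_3$ be an orthogonal decomposition, let $G=U(n)$, and let $\tau$ be conjugation by the matrix equal to $i^j$ on $E_j$. A map $f$ into the flag manifold $G/G_0$ is an orthogonal splitting $(\psi_0,\psi_1,\psi_2,\psi_3)$ of $L\times\C^n$. Its projection to the Grassmannian $M$ is $X=\psi_0\oplus\psi_2$. Up to coverings, these flag manifolds are the 4-symmetric bundles of complex linear type of \cite[Section 5.3]{Kh}.

For a subbundle $W$ with involution $P$, put $A=\frac12P^{-1}dP$ and $D_{\bar z}=\partial_{\bar z}+A_{\bar z}$. Recall from \cite{Uh} that $W$ is harmonic if and only if $[D_{\bar z},A_z]=0$. A \emph{uniton} for $W$ is then a subbundle stable under $A_z$ and $D_{\bar z}$.

\begin{thm}
Let the ranks of the $E_j$ take all possible values. Then
$$
f\longmapsto(W,X)=(\psi_0\oplus\psi_3,\ \psi_0\oplus\psi_2)
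$$
is a bijection from the solutions of the second elliptic system onto the pairs formed by a harmonic map $W$ into a Grassmannian of $\C^n$ and a uniton $X$ for $W$ with $[\pi_X,\pi_W]=0$.
\end{thm}
\pf Pairs of subbundles with commuting projections correspond bijectively to splittings. The operator $-A_z$ is the part of $\partial_z$ which exchanges $W$ and $W^\perp$. The operator $D_{\bar z}$ is the part of $\partial_{\bar z}$ which preserves them.

So $A_zX\subset X$ means that $\partial_z$ has no component $\psi_0\to\psi_1$ or $\psi_2\to\psi_3$. Stability under $D_{\bar z}$ means that $\partial_{\bar z}$ has no component $\psi_0\to\psi_3$ or $\psi_2\to\psi_1$. Taking adjoints, this says that $\partial_z$ has no component $\psi_3\to\psi_0$ or $\psi_1\to\psi_2$. The four conditions together are $\alpha_1'=0$. Since $W=\gamma_0\circ f$ for the faithful module $\C^n$, Remark~\ref{one} concludes.\fin

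\begin{rmk}\em
Take any harmonic $W$, on a simply connected domain where $A_z$ has $n$ distinct eigenvalues. The eigenlines of $A_z$ are $D_{\bar z}$-stable, and $P$ anticommutes with $A_z$. So the possible $X$ are the sums of eigenlines over the sets of eigenvalues stable under $\mu\mapsto-\mu$. On such a domain the solutions with Gauss map $W$ are finite in number, and they are found without any integration.
\end{rmk}

\section{Appendix}

\noindent\textbf{Proof of Lemma~\ref{modules}.} (a) Let $\kappa$ be the Killing form and $(e_i)$, $(e^i)$ dual bases of $\g^\C$. Then
$$
\kappa([x,[y,v]],w)=-\sum_i\kappa([e_i,y],v)\,\kappa([e^i,x],w).
$$
So we must show that $\Omega=\sum_i\ad e_i\otimes\ad e^i$ is injective on $S^2\g^\C$. Its eigenvalues are known in terms of Vogel's parameters (see \cite{LM}); we give a direct argument.

Let $\theta$ be the highest root and $\varrho$ the half sum of the positive roots. An irreducible summand of $S^2\g^\C$ has highest weight $\theta+\beta$, where $\beta$ is a root or $0$. By the formula for the Casimir eigenvalue, $2\Omega$ acts on it by
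$$
(\theta+\beta,\theta+\beta+2\varrho)-2(\theta,\theta+2\varrho)
=2(\theta,\beta)+|\beta|^2-|\theta|^2-2(\varrho,\theta-\beta).
$$
This is positive if $\beta=\theta$. It is negative if $(\theta,\beta)\le0$, because $\theta$ is long and $\theta-\beta$ is a nonzero sum of simple roots.

In the remaining case $2(\theta,\beta)=|\theta|^2$, and $\mu=\theta-\beta$ is a positive root with $|\mu|=|\beta|$. The eigenvalue is $|\mu|^2-2(\varrho,\mu)$, which vanishes only if $\mu$ is simple. But then the weight space of $2\theta-\mu$ in $S^2\g^\C$ is the line spanned by $e_{-\mu}\cdot(e_\theta\otimes e_\theta)$, where $e_\theta$ and $e_{-\mu}$ are root vectors. This line lies in the summand of highest weight $2\theta$. So $2\theta-\mu$ is not the highest weight of a summand.

(b) Let $V$ be any faithful graded module, with representation $\rho$, and grade $V\otimes V$ by total degree. Suppose $q\in S^2\g^\C$ acts by zero on $V$. Then it acts on $V\otimes V$ by $2(\rho\otimes\rho)(q)$, and $\rho\otimes\rho$ is injective. Hence $V\oplus(V\otimes V)$ is separating. For $\g$ semisimple take $V=\g^\C$.

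(c) By Ado's theorem, $\g^\C$ has a faithful finite-dimensional representation $(V',\rho')$. Let $x\in\g_a$ act on $V=V'\otimes\C[t]/(t^k-1)$ by $\rho'(x)\otimes t^a$. This is a faithful representation of $\g^\C$, graded by the powers of $t$. It integrates to the simply connected group $G$, and the connected group $G_0$ preserves the grading. We conclude as in (b).\fin

\begin{thebibliography}{99}
\bibitem{APW} A. Aleman, R. Pacheco and J.C. Wood, \emph{Symmetric shift-invariant subspaces and harmonic maps}, arXiv:1908.01557.
\bibitem{Bl} M. Black, \emph{Harmonic maps into homogeneous spaces}, Pitman Res. Notes Math. 255, Longman, 1991.
\bibitem{BM} A. Borel and G.D. Mostow, \emph{On semi-simple automorphisms of Lie algebras}, Ann. of Math. 61 (1955), 389--405.
\bibitem{BK} F.E. Burstall and I. Khemar, \emph{Twistors, 4-symmetric spaces and integrable systems}, Math. Ann. 344 (2009), 451--461.
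\bibitem{BW} F.E. Burstall and J.C. Wood, \emph{The construction of harmonic maps into complex Grassmannians}, J. Differential Geom. 23 (1986), 255--297.
\bibitem{DKM} J.F. Dorfmeister, S. Kobayashi and H. Ma, \emph{Ruh--Vilms theorems for minimal surfaces without complex points and minimal Lagrangian surfaces in $\C P^2$}, arXiv:1909.03207.
\bibitem{DPW} J. Dorfmeister, F. Pedit and H. Wu, \emph{Weierstrass type representation of harmonic maps into symmetric spaces}, Comm. Anal. Geom. 6 (1998), 633--668.
\bibitem{FSW} M.J. Ferreira, B.A. Sim\~oes and J.C. Wood, \emph{All harmonic 2-spheres in the unitary group, completely explicitly}, Math. Z. 266 (2010), 953--978.
\bibitem{Ha} K. Hasegawa, \emph{On surfaces whose twistor lifts are harmonic sections}, J. Geom. Phys. 57 (2007), 1549--1566.
\bibitem{HR} F. H\'elein and P. Romon, \emph{Hamiltonian stationary Lagrangian surfaces in Hermitian symmetric spaces}, in Differential Geometry and Integrable Systems, Contemp. Math. 308, AMS, 2002.
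\bibitem{Kh} I. Khemar, \emph{Geometric interpretation of second elliptic integrable systems}, arXiv:0803.3341.
\bibitem{Kh2} I. Khemar, \emph{Elliptic integrable systems: a comprehensive geometric interpretation}, Mem. Amer. Math. Soc. 219 (2012), arXiv:0904.1412.
\bibitem{LM} J.M. Landsberg and L. Manivel, \emph{A universal dimension formula for complex simple Lie algebras}, Adv. Math. 201 (2006), 379--407.
\bibitem{Mo} C.B. Morrey, \emph{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations I}, Amer. J. Math. 80 (1958), 198--218.
\bibitem{RV} E.A. Ruh and J. Vilms, \emph{The tension field of the Gauss map}, Trans. Amer. Math. Soc. 149 (1970), 569--573.
\bibitem{SU} J. Sacks and K. Uhlenbeck, \emph{The existence of minimal immersions of 2-spheres}, Ann. of Math. 113 (1981), 1--24.
\bibitem{Te} C.-L. Terng, \emph{Geometries and symmetries of soliton equations and integrable elliptic equations}, arXiv:math/0212372.
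\bibitem{Uh} K. Uhlenbeck, \emph{Harmonic maps into Lie groups (classical solutions of the chiral model)}, J. Differential Geom. 30 (1989), 1--50.
\bibitem{Va} G. Valli, \emph{On the energy spectrum of harmonic 2-spheres in unitary groups}, Topology 27 (1988), 129--136.
\end{thebibliography}

\end{document}
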